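\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\affg}{\widehat{\mf{g}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Omin}{\mathbb{O}_{min}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title[Tangent spaces and minimal associated varieties]
{Tangent spaces and minimal associated varieties of affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arakawa and Moreau found a family of simple affine vertex algebras, most of
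them non-admissible, whose associated variety is the closure of the minimal
nilpotent orbit. We give a short and elementary proof of their theorem in all
cases. It rests on a tangent space at a root vector, the computation of a
trace, and a tensor product with an integrable module. Their lisse minimal
$W$-algebras are recovered as an application.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\mf n_-\oplus\mf h\oplus\mf n_+$ be a complex simple Lie algebra, with
adjoint group $G$, highest root $\theta$ and dual Coxeter number $h^\vee$.
Normalize the invariant form by $(\theta|\theta)=2$, so that the Killing form
is $2h^\vee(~|~)$. We use it to identify $\g^*$ with $\g$, and $S(\g)$ with
the algebra of polynomial functions on $\g$. Fix an $\mf{sl}_2$-triple
$(e,h,f)$ in which $e$ and $f$ are root vectors for $\theta$ and $-\theta$.
Then $(e|f)=1$, $(h|h)=2$, and $\Omin=G.f$ is the minimal nilpotent orbit.

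For $k\in\C$, the universal affine vertex algebra $V^k(\g)$ is the vacuum
module of level $k$ over the affine Kac--Moody algebra $\affg$. It is generated
by a vector $\vac$ under operators $x(m)=x\otimes t^m$, subject to
\[
 [x(m),y(n)]=[x,y](m+n)+mk(x|y)\delta_{m+n,0},\qquad
 x(m)\vac=0\quad(m\geq0).
\]
We give $\vac$ degree $0$ and $x(m)$ degree $-m$. By a \emph{quotient} of
$V^k(\g)$ we always mean a nonzero graded one. Every quotient maps onto the
simple quotient $V_k(\g)$.

The \emph{associated variety} $X_V\subset\g$ of a quotient $V$ \cite{Ara12} is
the zero set of the kernel $I_V$ of the map
\[
 S(\g)\longrightarrow V/\g[t^{-1}]t^{-2}V,\qquad
 x_1\cdots x_m\longmapsto x_1(-1)\cdots x_m(-1)\vac .
\]
The ideal $I_V$ is homogeneous and $G$-stable, so $X_V$ is a closed $G$-stable
cone.

The purpose of this paper is to give a simple proof of the following result.

\begin{Th}[{\cite[Theorem 1.1]{AM18}}]\label{Th:main}
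The equality $X_{V_k(\g)}=\overline{\Omin}$ holds in each of the following
cases.
\begin{enumerate}
\item $\g$ is one of $A_1$, $A_2$, $G_2$, $D_4$, $F_4$, $E_6$, $E_7$, $E_8$
(the Deligne exceptional series), and $k=-h^\vee/6-1$.
\item $\g$ is one of $D_4$, $E_6$, $E_7$, $E_8$, and $k\in\Z$ with
$-h^\vee/6-1\leq k\leq-1$.
\item $\g$ is $D_l$ with $l\geq5$, and $k\in\{-2,-1\}$.
\end{enumerate}
\end{Th}

The proof of Arakawa and Moreau starts from the ideal of $\overline{\Omin}$.
It uses Kostant's theorem that this ideal is generated by quadrics,
Garfinkle's description of these quadrics \cite{Gar82}, and an argument of Gan
and Savin \cite{GS04} that takes care of the Casimir element. Powers of the
quadrics are then shown to be singular vectors, with the help of tables of
roots and suitable Chevalley bases. The types $A_1$, $A_2$, $G_2$, $F_4$ are
deduced from Arakawa's theorem on admissible levels \cite{Ara15}.

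Later work has gone much further, with heavier tools. The levels at which a
minimal $W$-algebra collapses are classified in \cite{AKM18}. Part (1) can be
approached in this way, but the passage back to $V_k(\g)$ requires the theory
of Drinfeld--Sokolov reduction \cite{Ara05,Ara15}. This reduction is also the
main tool in \cite{AKM20,Jin26}, where the determination of the maximal ideal
of $V^k(\g)$ at the levels in (2) and (3) is completed. Together with parabolic
Wakimoto modules, it underlies the recent classification of quasi-lisse simple
affine vertex algebras \cite{ADS26}, which also determines many associated
varieties.

Our proof of Theorem \ref{Th:main} uses none of these results. Apart from the
basic structure of $\g$ and $\affg$, it needs only Borel's fixed point theorem
and elementary algebraic geometry. It has three steps.

First, every irreducible component of a nonzero closed $G$-stable cone passes
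through $f$. So it is enough to bound the tangent space of $X_V$ at this one
point, and generators of the ideal of $\overline{\Omin}$ are not needed
(Section \ref{sec:tangent}). Second, the relations that give this bound come
from one formula, valid for all $\g\neq\mf{sl}_2$, and the level at which they
hold is given by a trace (Section \ref{sec:singular}). This proves (1), except
for $\mf{sl}_2$, which is a direct check. Third, in types $D$ and $E$ these
relations remain true up to nilpotents when the level is raised by a positive
integer (Section \ref{sec:raising}). This proves (2) and (3) with no
computation on their powers.

The same argument gives the application made in \cite{AM18}. Let $\W^k(\g,f)$
be the minimal $W$-algebra of level $k$ \cite{KRW03} and $\W_k(\g,f)$ its
simple quotient. A vertex algebra is \emph{lisse} if its associated variety has
dimension zero.

\begin{Th}[{\cite[Theorem 1.2]{AM18}}]\label{Th:lisse}
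Let $k\in\Z$. Then $\W_k(\g,f)$ is lisse if $\g$ is one of $D_4$, $E_6$,
$E_7$, $E_8$ and $k\geq-h^\vee/6-1$, or if $\g$ is $D_l$ with $l\geq5$ and
$k\geq-2$.
\end{Th}

For this application only, we quote two general properties of the
Drinfeld--Sokolov reduction, as is done in \cite{AM18}.

\section{Minimal nilpotent orbit closures and tangent spaces}
\label{sec:tangent}

Let $\g(j)$ be the $j$-eigenspace of $\ad h$, and let $\g^\natural$ be the
centralizer of the triple $(e,h,f)$. It is orthogonal to $e$, $h$ and $f$.
As $\theta$ is a long root, we have
\[
 \g=\C f\oplus\g(-1)\oplus\g(0)\oplus\g(1)\oplus\C e,\qquad
 \g(0)=\C h\oplus\g^\natural .
\]
By $\mf{sl}_2$-theory, the centralizer of $f$ and the image of $\ad e$ are
\[
 \g^f=\C f\oplus\g(-1)\oplus\g^\natural,\qquad
 [\g,e]=\C h\oplus\g(1)\oplus\C e .
\]
Write the reductive Lie algebra $\g^\natural$ as a direct sum of ideals
$\g_i$, each simple or one-dimensional. If $\g_i$ is simple, let $\theta_i$ be
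its highest root and $z_i$ a root vector for $\theta_i$. Otherwise let $z_i$
be any nonzero element of $\g_i$. In both cases $z_i$ commutes with
$\mf n_+\cap\g^\natural$ and generates $\g_i$ as an ideal of $\g^\natural$.

We write $e_\alpha$ for a root vector of root $\alpha$, and $d_fp\in\g$ for
the differential at $f$ of a polynomial $p\in S(\g)$.

\begin{Pro}\label{Pro:criterion}
Let $X\subset\g$ be a closed $G$-stable cone containing a nonzero point, and
put
\[
 N=\{d_fp\mid p\in S(\g),\ p|_X=0\}.
\]
If $\g\neq\mf{sl}_2$, assume that $z_i\in N$ for all $i$. If $\g=\mf{sl}_2$,
assume that $f\in N$. Then $X=\overline{\Omin}$.
\end{Pro}

\begin{proof}
We first show that $\g^f\subset N$. For $\mf{sl}_2$ this is the assumption, so
let $\g\neq\mf{sl}_2$. The subspace $N$ is stable under the stabilizer of $f$
in $G$. Thus $[\g^f,N]\subset N$, and so $\g^\natural\subset N$. Let $\alpha$
be a root with $\alpha(h)=-1$. Such roots exist, since the root system is
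irreducible of rank at least two. As $\alpha$ is not proportional to $\theta$,
it does not vanish on $\ker\theta=\mf h\cap\g^\natural$. Hence
$e_\alpha\in[e_\alpha,\ker\theta]\subset N$, which shows that
$\g(-1)\subset N$. Finally $\beta=-s_\theta(\alpha)=-\theta-\alpha$ is a root
with $\beta(h)=-1$, and $\C f=\C[e_\alpha,e_\beta]\subset N$.

Now let $Y$ be an irreducible component of $X$. Since $G\times\C^*$ is
connected, $Y$ is a closed $G$-stable cone. It is not $\{0\}$, because every
component contains $0$ and $X\neq\{0\}$. By Borel's theorem
\cite[Theorem 10.4]{Bor91}, a connected solvable group acting on a nonempty
projective variety has a fixed point. So $Y$ contains a line stable under
$\mf h\oplus\mf n_-$, and the only such line in $\g$ is $\C f$. Therefore
$\overline{\Omin}\subset Y$. The Zariski tangent space $T_fY$ is orthogonal to
$N$, whence
\[
 \dim Y\leq\dim T_fY\leq\dim\g-\dim\g^f=\dim\Omin .
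\]
As $Y$ is irreducible, $Y=\overline{\Omin}$.
\end{proof}

\begin{Rem}
The first half of the proof is a linear analogue of a step in the proof of
\cite[Theorem 7.2]{AM18}. There the commutation relations of $\W^k(\g,f)$ are
used to pass from the generators indexed by $\g^\natural$ to the other ones.
\end{Rem}

To see that $X_V$ contains a nonzero point we use a standard fact
(cf.\ \cite{DM06,Ara15}), whose proof we include. From
$[f(1),e(-1)]=k-h(0)$ one obtains
\begin{equation}\label{eq:sl2}
 f(1)e(-1)^m\vac=m(k-m+1)\,e(-1)^{m-1}\vac .
\end{equation}

\begin{Lem}\label{Lem:nonzero}
Let $V$ be a quotient of $V^k(\g)$. If $e(-1)^m\vac\neq0$ in $V$ for all $m$,
then $X_V\neq\{0\}$. This hypothesis holds whenever $k\notin\Z_{\geq0}$.
\end{Lem}

\begin{proof}
If $X_V=\{0\}$, then $e^m\in I_V$ for some $m$, that is,
$e(-1)^m\vac\in\g[t^{-1}]t^{-2}V$. The degree $m$ part of this subspace is
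spanned by products of at most $m-1$ operators $x(-r)$ applied to $\vac$, so
the eigenvalues of $h(0)$ on it are at most $2m-2$. Since $e(-1)^m\vac$ has
eigenvalue $2m$, it is zero. The last assertion follows from \eqref{eq:sl2} by
induction on $m$.
\end{proof}

\section{Quadratic singular vectors}\label{sec:singular}

A homogeneous vector of positive degree in $V^k(\g)$ is called \emph{singular}
if it is killed by $\mf n_+$ and by $f(1)$. It is then killed by $\g[t]t$, so
the submodule it generates lies in positive degrees. Hence its image in
$V_k(\g)$ is zero.

Any $q\in S^2(\g)$ can be written $q(x)=\frac12(Ax|x)$ with $A$ a symmetric
endomorphism of $\g$, and then $d_fq=Af$. With dual bases $\{x_a\}$, $\{x^a\}$
of $\g$, the symmetrization of $q$ is
\[
 \sigma(q)=\frac12\sum_a(Ax_a)(-1)\,x^a(-1)\vac\in V^k(\g).
\]
The map $\sigma$ is $\g$-equivariant. If $\sigma(q)$ is zero in a quotient
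$V$, then $q\in I_V$. We identify the degree one part of $V^k(\g)$ with $\g$.

\begin{Lem}\label{Lem:trace}
For $y,w\in\g$ we have
\[
 \bigl(y(1)\sigma(q)\,\big|\,w\bigr)
 =k(Ay|w)+\tfrac12\tr_{\g}(\ad w\circ\ad y\circ A).
\]
\end{Lem}

\begin{proof}
The commutation relations give
\[
 y(1)u(-1)v(-1)\vac=k(y|u)v+k(y|v)u+[[y,u],v].
\]
Take $u=Ax_a$ and $v=x^a$, pair with $w$, and sum over $a$, using
$([[y,u],v]\,|\,w)=([w,[y,u]]\,|\,v)$.
\end{proof}

For $y,z\in\g$, define $q_{y,z}\in S^2(\g)$ by
\[
 q_{y,z}(x)=(y|x)(z|x)-\tfrac12\bigl([y,x]\,\big|\,[z,x]\bigr),
\]
and put $q_i=q_{e,z_i}$. The map $(y,z)\mapsto q_{y,z}$ is symmetric, bilinear
and $\g$-equivariant.

Let $c_i$ be the number such that the Killing form of $\g_i$ is the
restriction of $2c_i(~|~)$. Thus $c_i=0$ if $\g_i$ is one-dimensional, and
$c_i=\frac12(\theta_i|\theta_i)h_i^\vee$ if $\g_i$ is simple with dual Coxeter
number $h_i^\vee$. Set
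\[
 k_i=\tfrac12(c_i-h^\vee).
\]

\begin{Pro}\label{Pro:singular}
We have $d_fq_i=z_i$, and $\sigma(q_i)$ is a singular vector of $V^{k_i}(\g)$.
\end{Pro}

\begin{proof}
Write $z=z_i$. Since $[e,z]=0$, the symmetric endomorphism attached to $q_i$
is
\[
 Ax=[e,[z,x]]+(e|x)z+(z|x)e .
\]
In particular $d_fq_i=Af=z$.

For any $x\in\g$ we have $[e,x]\in(e|x)h+\g(1)+\C e$, and so $q_{e,e}=0$.
Applying $\g$ to this identity, we get $q_{e,u}=0$ for all $u\in[\g,e]$. If
$y$ belongs to $\mf n_+=(\mf n_+\cap\g^\natural)\oplus\g(1)\oplus\C e$, then
$[y,e]=0$ and $[y,z]\in\g(1)\subset[\g,e]$. Hence $y.q_i=q_{e,[y,z]}=0$, and
$\mf n_+$ kills $\sigma(q_i)$.

The vector $f(1)\sigma(q_i)$ lies in $\g(0)$, so it is determined by its
pairings with the elements $w\in\g(0)$. We have
\[
 [f,Ax]=[f,[e,[z,x]]]-(z|x)h .
\]
The second term is killed by $\ad w$. The first is $[z,x]$ if $x\in\g(-1)$,
and is zero if $x\in\g(j)$ with $j\neq-1$. So the trace in Lemma
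\ref{Lem:trace}, for $y=f$, equals
\[
 \tau=\tr_{\g(-1)}(\ad w\circ\ad z).
\]
To find $\tau$, split the Killing form $\tr_\g(\ad w\circ\ad z)$ along the
grading. The dual $\g(0)$-modules $\g(\pm1)$ contribute $\tau$ each, $\g(0)$
contributes $2c_i(z|w)$, and $\g(\pm2)$ contribute nothing. Thus
$\tau=(h^\vee-c_i)(z|w)=-2k_i(z|w)$, and Lemma \ref{Lem:trace} gives
\[
 f(1)\sigma(q_i)=(k-k_i)z\quad\text{in }V^k(\g). \qedhere
\]
\end{proof}

The simple $\g_i$ are read off from the extended Dynkin diagram, by deleting
the affine node and its neighbours. This gives Table \ref{tab:levels}, in
which $D_3=A_3$. The root $\theta_i$ is long in all these cases except $G_2$,
where $(\theta_i|\theta_i)=2/3$. In the first seven columns,
$k_i=-h^\vee/6-1$ for all $i$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|cc|}
\hline
$\g$ & $A_2$ & $G_2$ & $D_4$ & $F_4$ & $E_6$ & $E_7$ & $E_8$
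 & \multicolumn{2}{c|}{$D_l$, $l\geq5$}\\
\hline
$h^\vee$ & $3$ & $4$ & $6$ & $9$ & $12$ & $18$ & $30$
 & \multicolumn{2}{c|}{$2l-2$}\\
\hline
$\g_i$ & $\C$ & $A_1$ & $A_1,A_1,A_1$ & $C_3$ & $A_5$ & $D_6$ & $E_7$
 & $A_1$ & $D_{l-2}$\\
$c_i$ & $0$ & $\frac23$ & $2$ & $4$ & $6$ & $10$ & $18$ & $2$ & $2l-6$\\
$k_i$ & $-\frac32$ & $-\frac53$ & $-2$ & $-\frac52$ & $-3$ & $-4$ & $-6$
 & $2-l$ & $-2$\\
\hline
\end{tabular}
\medskip
\caption{The ideals $\g_i$ and the levels $k_i$}\label{tab:levels}
\end{table}

\begin{Rem}
The singular vectors themselves are known. Outside type $A$ they are, up to
scalars, the vectors of weight $\theta+\theta_i$ in \cite[Theorem 4.2]{AM18}.
Several cases go back to Adamovi\'c, Axtell--Lee and Per\v se; see the
references given there, and \cite{Per08} for $A_2$. The formula for $q_{y,z}$
comes from the classical identity $[x,[x,y]]=-2(x|y)x$ for $x\in\Omin$, which
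says that long root vectors are extremal elements \cite{CSUW01}. Up to
normalization, $k-k_i$ is the level of the affine subalgebra of $\W^k(\g,f)$
attached to $\g_i$ in \cite{KW04}.
\end{Rem}

\section{Raising the level}\label{sec:raising}

Let $\mf a\subset\g$ be an abelian subalgebra spanned by long root vectors.
The operators $x(-1)$, $x\in\mf a$, commute, so they define an action of
$S(\mf a)$ on any quotient $V$ of $V^k(\g)$. We say that $p\in S(\mf a)$ is
\emph{nilpotent in $V$} if $p^m\cdot\vac=0$ for some $m$. In that case
$p^m\in I_V$, so $p$ vanishes on $X_V$.

For $n\in\Z_{\geq0}$, let $V_{k,n}$ be the $\affg$-submodule of
$V_k(\g)\otimes V_n(\g)$ generated by $\vac\otimes\vac$. It is a quotient of
$V^{k+n}(\g)$, and therefore maps onto $V_{k+n}(\g)$.

\begin{Lem}\label{Lem:raising}
If $p\in S(\mf a)$ is nilpotent in $V_k(\g)$, then it is nilpotent in
$V_{k,n}$, and hence in $V_{k+n}(\g)$, for all $n\in\Z_{\geq0}$.
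\end{Lem}

\begin{proof}
Let $B$ and $C$ be the quotients of $S(\mf a)$ by the annihilators of $\vac$
in $V_k(\g)$ and in $V_n(\g)$, respectively. Then $S(\mf a)$ acts on
$\vac\otimes\vac$ through the homomorphism of commutative algebras
\[
 \Delta\colon S(\mf a)\longrightarrow B\otimes C,\qquad
 \Delta(x)=x\otimes1+1\otimes x\quad(x\in\mf a).
\]
By \eqref{eq:sl2}, the vector $e(-1)^{n+1}\vac$ is singular in $V^n(\g)$, so
it is zero in $V_n(\g)$. The group $G$ acts on $V_n(\g)$, and every long root
vector is conjugate to a multiple of $e$. Hence $e_\alpha^{n+1}=0$ in $C$ for
the root vectors $e_\alpha$ that span $\mf a$.

Now $\Delta(p)$ is the sum of the nilpotent element $p\otimes1$ and an element
of the ideal generated by the nilpotent elements $1\otimes e_\alpha$. So
$\Delta(p)$ is nilpotent.
\end{proof}

\begin{Pro}\label{Pro:nilpotent}
Let $\g$ be of type $D_l$ with $l\geq4$, $E_6$, $E_7$ or $E_8$. Then each
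$q_i$ lies in $S(\mf a_i)$ for an abelian subalgebra $\mf a_i$ spanned by long
root vectors, and $q_i$ is nilpotent in $V_k(\g)$ for all
$k\in k_i+\Z_{\geq0}$.
\end{Pro}

\begin{proof}
All roots are long and all $\g_i$ are simple. The weight of $q_i$ is
$\mu=\theta+\theta_i$, and $(\mu|\mu)=4$. For a weight $\alpha$ of $\g$, the
integer $(\alpha|\mu)$ is at most $\sqrt8$ by the Cauchy--Schwarz inequality,
hence at most $2$. It follows that the span $\mf a_i$ of the $e_\alpha$ with
$(\alpha|\mu)=2$ is abelian. It also follows that two weights $\alpha,\beta$
of $\g$ with sum $\mu$ satisfy $(\alpha|\mu)=(\beta|\mu)=2$. Thus
$q_i\in S^2(\mf a_i)$, and $q_i\cdot\vac=\sigma(q_i)$. This vector is zero in
$V_{k_i}(\g)$ by Proposition \ref{Pro:singular}, and Lemma \ref{Lem:raising}
applies.
\end{proof}

\begin{Rem}
Shifting the level by a tensor product with an integrable module is familiar
from the coset construction. It is combined with the Drinfeld--Sokolov
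reduction in \cite{ACF22}, and is applied in \cite{ACK24} to the minimal
$W$-algebras at the levels of Theorem \ref{Th:main} (2). Here it is needed
only on the commutative algebra $S(\mf a_i)$. We do not obtain the finer fact,
proved in \cite{AM18}, that $q_i^{\,k-k_i+1}\cdot\vac$ is singular; the
associated variety does not depend on the exponent.
\end{Rem}

\section{Proof of Theorem \ref{Th:main}}

Put $X=X_{V_k(\g)}$. In all cases $k<0$, so $X\neq\{0\}$ by Lemma
\ref{Lem:nonzero}.

Suppose that $\g\neq\mf{sl}_2$. In case (1), Table \ref{tab:levels} shows that
$k=k_i$ for all $i$, so every $q_i$ vanishes on $X$ by Proposition
\ref{Pro:singular}. In cases (2) and (3) it shows that $k\in k_i+\Z_{\geq0}$
for all $i$, so every $q_i$ vanishes on $X$ by Proposition
\ref{Pro:nilpotent}. Since $d_fq_i=z_i$, Proposition \ref{Pro:criterion} gives
$X=\overline{\Omin}$.

There remains $\g=\mf{sl}_2$, $k=-4/3$. We use the well-known singular vector
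of degree three (see e.g.\ \cite{Ada05}). Let $\Omega=2ef+\frac12h^2$, so that
$\Omega(x)=(x|x)$, and set
\[
 v=9\,e(-1)\sigma(\Omega)+6\,h(-2)e(-1)\vac-6\,e(-2)h(-1)\vac-8\,e(-3)\vac .
\]
The operator $e(0)$ kills the first and last terms, and its values on the two
middle terms cancel. Lemma \ref{Lem:trace} with $A=2\,\mathrm{id}$ gives
$f(1)\sigma(\Omega)=2(k+2)f(-1)\vac$. Hence
\begin{align*}
 f(1)e(-1)\sigma(\Omega)&=-\tfrac43\sigma(\Omega)+\tfrac43e(-1)f(-1)\vac\\
   &=-\tfrac43f(-1)e(-1)\vac-\tfrac23h(-1)^2\vac,\\
 f(1)h(-2)e(-1)\vac&=2f(-1)e(-1)\vac-\tfrac43h(-2)\vac,\\
 f(1)e(-2)h(-1)\vac&=-h(-1)^2\vac,\\
 f(1)e(-3)\vac&=-h(-2)\vac .
\end{align*}
Adding these with coefficients $9,6,-6,-8$ gives $f(1)v=0$. So $v$ is zero in
$V_k(\g)$, and $e\Omega\in I_{V_k(\g)}$. As $d_f(e\Omega)=2f$, Proposition
\ref{Pro:criterion} again gives $X=\overline{\Omin}$. \qed

\section{Proof of Theorem \ref{Th:lisse}}

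Let $H_f$ be the zeroth cohomology of the quantized Drinfeld--Sokolov
reduction attached to $f$. By definition $\W^k(\g,f)=H_f(V^k(\g))$. The
following holds for every $\g$ and every level.

\begin{Th}\label{Th:reduction}
Let $V$ be a quotient of $V^k(\g)$.
\begin{enumerate}
\item {\rm(\cite[Main Theorem]{Ara05})} The functor $H_f$ is exact on the
category $\mathcal O$ of $\affg$ at level $k$. In particular $\W^k(\g,f)$ maps
onto $H_f(V)$.
\item {\rm(\cite[Proposition 4.22 and Theorem 4.23]{Ara15})} If
$X_V=\overline{\Omin}$, then $H_f(V)$ is nonzero and lisse.
\end{enumerate}
\end{Th}

\begin{proof}[Proof of Theorem \ref{Th:lisse}]
It suffices to find a quotient $V$ of $V^k(\g)$ with $X_V=\overline{\Omin}$.
Indeed, by Theorem \ref{Th:reduction}, $\W_k(\g,f)$ is then a quotient of the
lisse vertex algebra $H_f(V)$, and so is lisse.

If $k<0$, we take $V=V_k(\g)$ and use Theorem \ref{Th:main}. If $k\geq0$, we
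take $V=V_{-1,k+1}$. Every $q_i$ is nilpotent in $V_{-1}(\g)$ by Proposition
\ref{Pro:nilpotent}, hence in $V$ by Lemma \ref{Lem:raising}, and so vanishes
on $X_V$. The component of $e(-1)^m(\vac\otimes\vac)$ of degree zero in the
second factor is $e(-1)^m\vac\otimes\vac$, which is nonzero by the last
assertion of Lemma \ref{Lem:nonzero}. The first assertion of that lemma now
shows that $X_V\neq\{0\}$, and Proposition \ref{Pro:criterion} gives
$X_V=\overline{\Omin}$.
\end{proof}

\end{document}
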